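# Hyperbolic unfoldings of area minimizers and their Martin boundary: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohkamp proved that the regular part of an area minimizing hypersurface is conformal to a complete Gromov hyperbolic space of bounded geometry. He also proved that the singular set is both its Gromov boundary and the Martin boundary of every skin adapted operator. We give a short proof from standard regularity theory and interior elliptic estimates. The unfolding is realized as a bi-Lipschitz graph in real hyperbolic space, and the boundary Harnack inequality follows from one induction with the maximum principle. We do not assume skin uniformity, the theory of uniform spaces, or Ancona's inequalities.

## 1. Introduction

### 1.1 Setting

Let $H^n\subset M^{n+1}$, $n\ge2$, be the support of a locally area minimizing integral current without boundary. Either $M$ is closed and $H$ is connected, or $H$ is an area minimizing boundary in $M=\mathbb R^{n+1}$. Let $\Sigma$ be the singular set, let $X=H\setminus\Sigma$, and fix $o\in X$. In the compact case put $\widehat H=H$ and $\widehat\Sigma=\Sigma$. In the Euclidean case add the point $\infty$ to both.

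A *skin transform* [L1] assigns to each such hypersurface a function $\langle A\rangle$ on its regular part. We use only the following axioms.

* **(S1)** If $H$ is totally geodesic, then $\langle A\rangle\equiv0$. Otherwise $\langle A\rangle>0$ and $\langle A\rangle\ge|A|$, where $A$ is the second fundamental form.
* **(S2)** In the second case, $\delta=1/\langle A\rangle$ is Lipschitz for the intrinsic distance.
* **(S3)** $\langle A\rangle$ scales like $|A|$. If $H_i\to H$, then $\langle A\rangle_{H_i}\to\langle A\rangle_H$ locally uniformly on the regular part of $H$.

Let $k$ be the length metric of $\langle A\rangle^2g_H$ on $X$. We assume that $H$ is not totally geodesic, since otherwise $k\equiv0$. Let $k^*$ be the length metric of $(\delta^*)^{-2}g_H$, where $\delta^*$ is any smooth function comparable to $\delta$, such as Lohkamp's Whitney smoothing. *Bounded geometry* means that all balls of some fixed radius are uniformly bi-Lipschitz to open subsets of $\mathbb R^n$.

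An operator $L$ on $X$ is *skin adapted* if $P=\delta^2L$ has the following two properties. This is [L2, Definition 1] with the charts rescaled to unit size.

* Each $x\in X$ has a closed neighbourhood $B_x$, identified with the closed unit ball by a smooth chart that sends $x$ to $0$ and is uniformly bi-Lipschitz for $k$. In these charts
$$P=-a_{ij}\partial_i\partial_j-b_i\partial_i-c,$$
where the $a_{ij}$ are uniformly elliptic and uniformly Hölder, and $b_i,c$ are measurable and uniformly bounded.
* There are $\varepsilon>0$ and a function $\varphi>0$ with $P\varphi\ge\varepsilon\varphi$.

No symmetry of $L$ and no sign of $c$ is assumed. After shrinking the charts, each $B_x$ has $k$-diameter at most $1$. "Solution" means solution of $Lu=0$.

Let $V\subset\widehat H$ be open. A solution $u>0$ on $V\cap X$ *vanishes along* $V\cap\widehat\Sigma$ if there is a supersolution $\sigma>0$ on $V\cap X$ such that $u/\sigma\to0$ at every point of $V\cap\widehat\Sigma$. This is the $L$-vanishing of [L2, §3.2], except that $\sigma$ need only be defined locally. As there, one $\sigma$ serves for the whole set.

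### 1.2 The theorems

**Theorem A (hyperbolic unfolding).**

1. $(X,k)$ and $(X,k^*)$ are complete Gromov hyperbolic spaces of bounded geometry.
2. The identity of $X$ extends to a homeomorphism from $\widehat H$ to the Gromov compactification of either space.
3. The metric $k$ commutes with convergence of area minimizers.
4. If $\Sigma\neq\emptyset$, the quasihyperbolic metric, with density $1/\operatorname{dist}(\cdot,\Sigma)$, is complete, Gromov hyperbolic and visual, and it also satisfies (2).

**Theorem B (boundary Harnack inequality and Martin boundary).** Let $\widehat\Sigma\ne\emptyset$ and let $L$ be skin adapted.

1. For open sets $U\Subset V\subset\widehat H$ there is $C=C(L,U,V)$ such that any positive solutions $u,v$ on $X$ vanishing along $V\cap\widehat\Sigma$ satisfy
$$\frac{u(x)}{v(x)}\le C\,\frac{u(y)}{v(y)}\qquad(x,y\in U\cap X).\tag{1}$$
2. There is $C_0=C_0(H,L)$ with the following property. Every open neighbourhood $V$ of a point $\xi\in\widehat\Sigma$ contains a neighbourhood $U$ of $\xi$ on which (1) holds with $C=C_0$, for all positive solutions $u,v$ on $V\cap X$ vanishing along $V\cap\widehat\Sigma$. For such solutions, $u/v$ extends continuously to $V$.
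3. The identity of $X$ extends to a homeomorphism from $\widehat H$ to the Martin compactification of $(X,L)$, and every Martin boundary point is minimal. Up to a factor, the kernel at $\xi$ is the only positive solution on $X$ that vanishes along $\widehat\Sigma\setminus\{\xi\}$.

These statements contain Theorems 1–5 and 7 of [L2], among them its main hyperbolization theorem (Theorem 2) and its Martin theorem (Theorem 5). We do not revisit the further applications in that paper.

### 1.3 Previous proofs and what is new

The theorems are due to Lohkamp [L1, L2]. His revised treatments [L3, L4] also cover almost minimizers, which we do not consider. The known proof has three stages.

1. Skin uniformity of $X$ is derived from the Bombieri–Giusti isoperimetric inequality.
2. Following Gehring–Osgood [GO] and Bonk–Heinonen–Koskela [BHK], all $k$-geodesics are shown to be uniform curves. Thin triangles and the identification of the boundary are deduced from this.
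3. Ancona's theory [An] is applied, using Green function inequalities along $\Phi$-chains. Kemper and Lohkamp [KL] give a streamlined account for Schrödinger operators. It passes through resolvent estimates, balayage and a 3G inequality.

For classical boundary problems there are proofs of boundary Harnack inequalities without Green functions, notably by De Silva and Savin [DS] and, axiomatically, by Hara [Ha]. They use growth lemmas involving the measure of level sets. They are not formulated for potentials of size $\delta^{-2}$ and arbitrary sign, for which vanishing solutions can be unbounded.

The contribution of this paper is the following replacement for the three stages.

1. Uniform curves come from compactness and the mere connectedness of regular parts (§3).
2. The map $x\mapsto(x,\delta(x))$ is a bi-Lipschitz embedding into a hyperbolic upper half-space. Hyperbolicity is inherited, and the boundary is the set where the graph reaches height zero or infinity (§4).
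3. Weak coercivity gives a pointwise growth lemma through an explicit barrier. One induction then proves a comparison inequality (§5). It needs no preliminary Carleson estimate, and it yields all of Theorem B (§6).

Several ideas are borrowed. Section 3 uses the regularity scale [CN] and the chaining of corkscrew points [JK]. The logarithmic estimate in §4 is that of [GO], and related hyperbolic models appear in [BS, Ib]. Section 5 combines shrinking layers, as in [BB, Ai, DS], with an escaping sequence of points, as in the Carleson estimate of [CFMS]. The use of a bounded metric seen from a moving base point is close to the Floyd metric form of Ancona's inequality [GGPY].

## 2. Standard facts

Write $d$ for the distance in $M$ and $B(x,r)$ for its balls. Constants $C$ may change from line to line. Call $x\in H$ *$s$-regular* if $H\cap B(x,s)\subset X$ and $|A|\le1/s$ on this set.

By the decomposition theorem and the strict maximum principle, $H$ is locally the support of a single minimizing boundary [Si1, §37], [Si2]. We use two classical facts about minimizers.

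**(G1) Compactness and regularity** [Si1, §§24, 34, 37]. Let $p_i\in H$, and let $r_i\le\operatorname{diam}H$ be positive real numbers. A subsequence of the pointed hypersurfaces $(r_i^{-1}H,p_i)$ converges to a limit $H'$, which is a minimizing boundary in $\mathbb R^{n+1}$ or a rescaled copy of a compact $H$. The convergence holds locally in Hausdorff distance. Regular points are dense in $H'$, and near them the convergence is smooth and one-sheeted. A limit of $s$-regular points, with $s>0$ fixed, is regular, because curvature and area bounds give smooth convergence.

**(G2) Connectedness.** The regular part of a minimizing boundary in $\mathbb R^{n+1}$ is connected [BG]. So is the regular part of a connected compact $H$ [Si2], [Il].

From linear elliptic theory we use the following. Solutions are understood in $W^{2,n}_{\rm loc}$.

**(E1)** Positive solutions of $Pu=0$ or $Pu=\varepsilon u$ satisfy the interior Harnack inequality, uniformly in the charts. Locally bounded sequences of solutions subconverge locally uniformly to solutions [GT, Chapter 9].

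**(E2)** Since $\varphi$ is a positive supersolution, $P$ and $P-\varepsilon$ satisfy the comparison principle on relatively compact domains. Their Dirichlet problems on smooth such domains are solvable [BNV], [GT].

**(E3)** The minimal Green function $G(\cdot,y)$ is a positive solution on $X\setminus\{y\}$. It is the increasing limit of the Dirichlet Green functions of a smooth exhaustion [An, §1].

Supersolutions may be taken in the wide sense of potential theory: lower semicontinuous, finite on a dense set, and satisfying comparison with solutions. Subsolutions are their negatives.

The Martin compactification is the compact metrizable space obtained by adding to $X$ the locally uniform limits of
$$K(\cdot,y)=G(\cdot,y)/G(o,y)$$
as $y$ leaves every compact set. A positive solution is *minimal* if every positive solution below it is a multiple of it.

## 3. Uniform curves

**Lemma 1.** There are $\kappa,C>0$ such that for every real $r$ with $0<r\le\operatorname{diam}H$:

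(a) every ball $B(p,r)$ with $p\in H$ contains a $\kappa r$-regular point;

(b) any two $\kappa r$-regular points at distance at most $3r$ are joined in $X$ by a curve of length at most $Cr$ on which $\delta\ge r/C$.

*Proof.* (a) Otherwise there are balls $B(p_i,r_i)$ with no $(r_i/i)$-regular point. Rescale by $1/r_i$ and pass to a limit by (G1). The limit has a regular point within distance $1/2$ of the base point. By smooth convergence, this point is a limit of $s$-regular points for some fixed $s>0$, a contradiction.

(b) Fix $\kappa$ from (a). Suppose the claim fails with $C=i$ for points $x_i,y_i$ at scale $r_i$. Rescale about $x_i$. By (G1), along a subsequence both points converge to regular points of a limit $H'$. By (G2), these are joined by a compact smooth arc in the regular part, and $\langle A\rangle_{H'}$ is bounded near this arc. By smooth convergence and (S3), the rescaled points are joined by curves of bounded length on which $\langle A\rangle$ is uniformly bounded. This is a contradiction. ∎

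**Lemma 2.** Any distinct $x,y\in H$ are joined by a unit speed curve $\gamma:[0,\ell]\to H$, with interior in $X$, such that
$$\ell\le C\,d(x,y),\qquad \min(t,\ell-t)\le C\,\delta(\gamma(t))\quad(0<t<\ell).$$

*Proof.* Put $r=d(x,y)$. For $j\ge0$ choose $\kappa2^{-j}r$-regular points $x_j\in B(x,2^{-j}r)$ and $y_j\in B(y,2^{-j}r)$. Use Lemma 1(b) at scale $r$ to join $x_0$ to $y_0$. For $j\ge1$, use it at scale $2^{-j}r$ to join $x_j$ to $x_{j-1}$ and $y_{j-1}$ to $y_j$.

The concatenation joins $x$ to $y$ and has length at most $Cr$. A piece of scale $2^{-j}r$ lies within arclength $C2^{-j}r$ of an endpoint, and $\delta\ge2^{-j}r/C$ on it. ∎

Thus the intrinsic and ambient distances on $H$ are comparable. By (S2), $\delta$ extends to a Lipschitz function on $(H,d)$.

The zero set of this extension is exactly $\Sigma$. Indeed, if $\delta(p)>0$, then $|A|$ is bounded near $p$. The regular part of a blow-up at $p$ is then totally geodesic, connected and dense. So the blow-up is a hyperplane, and $p$ is regular by (G1).

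## 4. The graph of $\delta$ in hyperbolic space

Fix a smooth embedding $M\subset\mathbb R^q$, the identity in the Euclidean case. Then $d(x,y)$ is comparable to $|x-y|$. Let $\mathbb H=\mathbb R^q\times(0,\infty)$ be the hyperbolic upper half-space. Write $\rho$ for its distance and $\overline{\mathbb H}$ for its usual compactification. Define
$$\Phi:X\to\mathbb H,\qquad\Phi(x)=(x,\delta(x)).$$

**Proposition 3.** There is $\Lambda\ge1$ such that
$$\Lambda^{-1}k(x,y)\le\rho(\Phi x,\Phi y)\le\Lambda\,k(x,y)\qquad(x,y\in X).$$

*Proof.* Since $\delta$ is Lipschitz, the image of a curve $\gamma$ has hyperbolic length at most $C\int_\gamma1/\delta$. This gives the second inequality.

For the first, take $\gamma$ from Lemma 2. For $t\le\ell/2$ we have
$$\delta(x)+t\le\delta(\gamma(t))+Ct\le C\delta(\gamma(t)),$$
and the same holds from the other end. Integration gives
$$k(x,y)\le C\log\Big(1+\frac{|x-y|}{\delta(x)}\Big)+C\log\Big(1+\frac{|x-y|}{\delta(y)}\Big).$$
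Along any curve in $\mathbb H$ starting at $\Phi x$, the height after Euclidean arclength $t$ is at most $\delta(x)+t$. Hence the first logarithm is at most $\rho(\Phi x,\Phi y)$. By symmetry, so is the second. ∎

From now on identify $X$ with $\Phi(X)$. Since $\delta$ is continuous on $H$ with zero set $\Sigma$, the set $X$ is closed in $\mathbb H$, and **its closure in $\overline{\mathbb H}$ is $\widehat H$**. In particular $(X,k)$ is a proper length space, so it is complete and geodesic.

We need the Morse lemma, whose classical proof is short in this case.

**(M)** *There is $R$ such that every $k$-geodesic $\gamma$ is within $\rho$-Hausdorff distance $R$ of the hyperbolic segment $I$ with the same endpoints.*

Choose $D$ with $\cosh D=2\Lambda^2$. Outside the $D$-neighbourhood of $I$, nearest point projection to $I$ multiplies lengths by at most $1/\cosh D$. By Proposition 3, an excursion of $\gamma$ from this neighbourhood has $\rho$-length $\ell\le\Lambda^2(2D+\ell/\cosh D)$. So $\ell\le4\Lambda^2D$, and $\gamma$ stays within $R=D+2\Lambda^2D$ of $I$. Its projection covers $I$, which proves (M).

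By Arzelà–Ascoli, for each $\xi\in\widehat\Sigma$ the hyperbolic ray $[o,\xi)$ is likewise within Hausdorff distance $R$ of a $k$-geodesic ray from $o$.

### Proof of Theorem A

*Hyperbolicity.* Triangles in $\mathbb H$ are uniformly thin. By (M) and Proposition 3, so are triangles in $(X,k)$.

*The boundary.* In a hyperbolic geodesic space, the Gromov product $(x|y)_o$ differs by a bounded amount from the distance between $o$ and a geodesic $[x,y]$; see [BH, III.H]. By (M), Gromov products of points of $X$ therefore tend to infinity for $k$ exactly when they do for $\rho$.

So the two metrics define the same Gromov sequences in $X$ and the same equivalence between them. This identifies the Gromov boundary with $\widehat\Sigma$. A sequence in $X$ converges to $\xi$ in one compactification exactly when it does in the other. Both are compact metrizable spaces in which $X$ is dense, so the identification is a homeomorphism.

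Proposition 3 also holds for $k^*$, so these arguments apply to $k^*$ as well.

*Bounded geometry.* For a fixed small $s>0$, we have $\delta(x)/2\le\delta\le2\delta(x)$ on $H\cap B(x,s\delta(x))$. This set therefore lies in $X$, and $|A|\le2/\delta(x)$ on it. Rescale by $1/\delta(x)$. The ambient geometry stays bounded, because $\delta$ is bounded when $M$ is compact. The curvature bound now makes a neighbourhood of $x$ a graph with bounded gradient over a disc of fixed radius. These graphs give the required charts for $k$ and $k^*$.

*Convergence.* Let $H_i\to H$. On compact subsets of $X$, identify $H_i$ with $H$ by writing it as a normal graph. By (S3), the tensors $\langle A\rangle_{H_i}^2g_{H_i}$ converge uniformly there to $\langle A\rangle_H^2g_H$.

Given a compact set of endpoints, take a much larger closed $k$-ball, which is compact. The ratios of corresponding lengths in this ball tend uniformly to $1$. Curves that leave the ball, or its copy in $H_i$, are too long to affect the distances between the endpoints. Hence $k_{H_i}\to k_H$ locally uniformly. For a totally geodesic limit, convergence of the tensors gives $k_{H_i}\to0$ directly.

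*The quasihyperbolic metric.* The intrinsic distance $\tau=\operatorname{dist}(\cdot,\Sigma)$ is Lipschitz, has zero set $\Sigma$, and satisfies $\delta\le C\tau$. So Lemma 2 holds with $\tau$ in place of $\delta$. The proofs of completeness, hyperbolicity and the boundary identification apply unchanged.

Visuality means that every point is within bounded distance of a geodesic ray from $o$. The point $(x,\tau(x))$ is within bounded distance of the vertical line over a nearest point $\xi\in\Sigma$. The ideal triangle $o,\xi,\infty$ is thin, so the point is within bounded distance of $[o,\xi)$ or $[o,\infty)$. If $H$ is compact, the second case occurs only in a bounded subset of $\mathbb H$. Otherwise $\infty\in\widehat\Sigma$. The ray version of (M) finishes the proof. ∎

### The view from a base point

For $z\in\mathbb H$, identify $\overline{\mathbb H}$ with the closed Poincaré ball centred at $z$, and let $d_z$ be the Euclidean distance of that ball. Its line element is $d\rho/(1+\cosh\rho(z,\cdot))$. In particular,
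$$d_z\le e^{\rho(a,z)}d_a.\tag{2}$$
For $a\in X$ put $h_a(x)=1+k(a,x)$. Set $r_0=e^{-R}/2$.

**Lemma 4.**

(a) If $a,x,y\in X$ and $k(x,y)\le1$, then $d_a(x,y)\le Ce^{-h_a(x)/\Lambda}$.

(b) Let $V\subset\widehat H$ be a neighbourhood of $\xi\in\widehat\Sigma$. There is $a\in X$ such that $V$ contains
$$N=\{x\in\widehat H:d_a(x,\xi)<2r_0\},$$
as well as the $k$-neighbourhood of radius $1$ of every $k$-geodesic from $a$ to a point of $N\cap X$.

*Proof.* (a) Integrate the line element along the hyperbolic segment $[x,y]$, which has length at most $\Lambda$, and use Proposition 3.

(b) For $z\in[o,\xi)$, let $\Pi_z$ be the half-space facing $\xi$ whose boundary is perpendicular to the ray at $z$. As $z\to\xi$, the hyperbolic neighbourhoods of $\Pi_z$ of any fixed radius shrink to $\xi$.

Choose $a\in X$ with $\rho(a,z)\le R$. By (2), $N\subset\{d_z(\cdot,\xi)<1\}\subset\overline{\Pi_z}$. By convexity of $\Pi_z$ and (M), the stated neighbourhoods of geodesics lie within distance $2R+\Lambda$ of $\Pi_z$. Take $z$ close to $\xi$. ∎

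## 5. The comparison inequality

Assume from now on that $\widehat\Sigma\ne\emptyset$, so $X$ is noncompact. Solve $(P-\varepsilon)w_i=0$ with boundary values $1$ on a smooth exhaustion of $X$, and normalize at $o$. By (E1) and (E2), a subsequence converges to a function
$$w>0,\qquad Pw=\varepsilon w\quad\text{on }X.$$

Call a positive function $f$, defined on $\Omega\cap X$ and at $a$, *$a$-tame on $\Omega$* if
$$e^{-mh_a(x)}\le f(x)/f(a)\le e^{mh_a(x)}\qquad(x\in\Omega\cap X).$$
By Harnack's inequality along geodesics, we can fix $m\ge1$, independent of $a$, so that the following functions are $a$-tame:

* $w$ and every positive solution on $X$, on all of $X$;
* every positive solution on $V\cap X$, on $N$, where $V,a,N$ are as in Lemma 4(b);
* $G(\cdot,y)$, on $X\setminus B_y$, provided $a\notin B_y$.

In the last case, replace the part of the geodesic between its first and last contact with $B_y$ by an arc of $\partial B_y$. This adds bounded length and keeps the curve a fixed distance from the pole.

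**Lemma 5 (growth).** There is $\eta>0$ with the following property. If $f$ is a subsolution near $B_x$ and $f(x)>0$, then some $x'\in\partial B_x$ satisfies
$$(f/w)(x')\ge e^\eta\,(f/w)(x).$$

*Proof.* In the chart on $B_x$ let $\beta(y)=1-|y|^2$. There $|P\beta|\le C$ and $Pw\ge\varepsilon e^{-2m}w(x)$. So for a fixed small $\theta\in(0,1)$, the function $\psi=w-\theta w(x)\beta$ is a supersolution. It equals $w$ on $\partial B_x$.

Let $\mu=\max_{\partial B_x}f/w$. Since $f(x)>0$, comparison gives $\mu>0$, and then $f\le\mu\psi$ on $B_x$. Thus $f(x)\le(1-\theta)\mu w(x)$. Take $e^{-\eta}=1-\theta$. ∎

**Corollary 6.** Let $V\subset\widehat H$ be open, and let $u>0$ be a solution on $V\cap X$ with $u/w$ bounded. Then $u/w\to0$ at every point of $V\cap\widehat\Sigma$. In particular, each $G(\cdot,y)$ vanishes along $\widehat\Sigma$.

*Proof.* Fix $j$. If $x$ is close enough to $\xi\in V\cap\widehat\Sigma$, Lemma 4(a) shows that the $k$-ball of radius $j+1$ about $x$ lies in $V$. Applying Lemma 5 $j$ times gives $(u/w)(x)\le e^{-\eta j}\sup(u/w)$.

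For the last statement, choose $C$ with $G(\cdot,y)\le Cw$ on $\partial B_y$. By (E2) and (E3), the same inequality holds outside $B_y$. ∎

The next proposition is the main analytic step.

**Proposition 7 (comparison).** For each $r>0$ there is $C_r$ with the following property. Let $a,p\in X$ and $\Omega=\{x\in\widehat H:d_a(x,p)<r\}$. Suppose that

* $u$ is a positive solution on $\Omega\cap X$ that vanishes along $\Omega\cap\widehat\Sigma$;
* $v$ is a positive solution on $\Omega\cap X$, or $v=w$;
* $u$ and $v$ are $a$-tame on $\Omega$.

Then
$$\frac{u(p)}{v(p)}\le C_r\,\frac{u(a)}{v(a)}.$$

*Proof.* Normalize $u(a)=v(a)=w(a)=1$ and write $h=h_a$. On $\Omega\cap X$, the quotient of any two of $u,v,w$ lies between $e^{-2mh}$ and $e^{2mh}$. Let $\sigma$ be the supersolution in the definition of vanishing.

Let $J>1/r$ be a large integer, fixed in (5) below. For $j\ge J$ put
$$E_j=\{x\in X:\ d_a(x,p)<1/j,\ h(x)<j\},\qquad T_j=e^{2mJ}+1-e^{-j}.$$
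We prove by induction that
$$u\le T_jv\quad\text{on }E_j.\tag{3}$$
Since $p\in E_j$ for large $j$, this proves the proposition with $C_r=e^{2mJ}+1$.

For $j=J$, (3) follows from tameness. Suppose it holds for $j$, but $u>T_{j+1}v$ at some $x_0\in E_{j+1}$. These are open conditions, so we may assume $\sigma(x_0)<\infty$. We have
$$\frac{u-T_jv}{w}(x_0)>(e^{-j}-e^{-j-1})\,e^{-2m(j+1)}>e^{-6mj}.$$
Choose $t>0$ so small that
$$F=\frac{u-T_jv-t\sigma}{w}$$
still satisfies $F(x_0)>e^{-6mj}$. The numerator of $F$ is a subsolution on $\Omega\cap X$.

We construct points $x_{i+1}\in\partial B_{x_i}$ such that, for all $i$,
$$d_a(x_i,p)<1/j,\qquad F(x_i)\ge e^{\eta i-6mj}.$$
Suppose $x_0,\dots,x_i$ have been found. For each $l\le i$ there are two lower bounds for $h(x_l)$.

* Since $F(x_l)>0$, (3) gives $x_l\notin E_j$. Hence $h(x_l)\ge j$.
* Since $F\le u/w\le e^{2mh}$, we have $h(x_l)\ge\eta l/(2m)-3j$.

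Averaging these with weights $7/8$ and $1/8$ gives
$$h(x_l)\ge\frac j2+\frac{\eta l}{16m}.\tag{4}$$
By Lemma 4(a), every point of $B_{x_i}$ is therefore within $d_a$-distance
$$C\sum_{l=0}^{i}e^{-h(x_l)/\Lambda}\le C_1e^{-j/(2\Lambda)}$$
of $x_0$, where $C_1$ depends only on $\Lambda,m,\eta$. We fix $J$ so that
$$C_1e^{-j/(2\Lambda)}<\frac1j-\frac1{j+1}\qquad\text{for all }j\ge J.\tag{5}$$
Since $d_a(x_0,p)<1/(j+1)$, it follows that $B_{x_i}\subset\{d_a(\cdot,p)<1/j\}\subset\Omega$. Lemma 5 now supplies $x_{i+1}$.

The steps $d_a(x_i,x_{i+1})$ are summable, so $x_i$ converges to some $\xi\in\widehat H$ with $d_a(\xi,p)\le1/j<r$. By (4), $\xi\notin X$. Thus $\xi\in\Omega\cap\widehat\Sigma$. But $F(x_i)>0$ gives $(u/\sigma)(x_i)>t$ for every $i$, which contradicts the vanishing of $u$. This completes the induction. ∎

## 6. Proof of Theorem B

**Part 1.** Take $a=o$, and take $r>0$ so small that the $d_o$-balls of radius $r$ about points of $U$ lie in $V$. Apply Proposition 7 to $(u,v)$ at $x$ and to $(v,u)$ at $y$:
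$$\frac{u(x)}{v(x)}\le C_r\frac{u(a)}{v(a)}\le C_r^2\,\frac{u(y)}{v(y)}.\tag{6}$$

**Part 2.** Take $a$ and $N$ from Lemma 4(b), and let $U=\{d_a(\cdot,\xi)<r_0\}$. The $d_a$-balls of radius $r_0$ about points of $U$ lie in $N$, where $u$ and $v$ are $a$-tame. So (6) holds on $U\cap X$ with $C_0=C_{r_0}^2$.

Let $\alpha$ and $\alpha'$ be the lower and upper limits of $u/v$ at $\xi$. By (6), $0<\alpha\le\alpha'<\infty$. For $0<t<\alpha$, the solution $u-tv$ is positive near $\xi$. It vanishes along $\widehat\Sigma$ there, because it is at most $u$. Apply the inequality just proved to $u-tv$ and $v$ on this smaller neighbourhood. It gives
$$\alpha'-t\le C_0(\alpha-t).$$
Letting $t\uparrow\alpha$ gives $\alpha'=\alpha$. Thus $u/v$ has a limit at every point of $V\cap\widehat\Sigma$, and so it extends continuously to $V$.

**Part 3.** For $\xi\in\widehat\Sigma$, let $\mathcal K_\xi$ be the set of positive solutions on $X$ that vanish along $\widehat\Sigma\setminus\{\xi\}$.

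*Any two elements $u,v\in\mathcal K_\xi$ are proportional.* Given $x,y\in X$, apply Lemma 4(b) with $V=\widehat H\setminus\{x,y\}$. For the resulting $a$, the $d_a$-balls of radius $r_0$ about $x$ and $y$ miss $\xi$. So (6) applies with $r=r_0$. Since $x$ and $y$ are arbitrary,
$$\sup_X u/v\le C_0\inf_Xu/v.$$
For $0<t<\inf u/v$ we also have $u-tv\in\mathcal K_\xi$. Hence $\sup u/v-t\le C_0(\inf u/v-t)$. Letting $t\uparrow\inf u/v$ shows that $u/v$ is constant.

*Limits of Martin kernels at $\xi$ belong to $\mathcal K_\xi$.* Let $y_i\in X$ tend to $\xi$. By (E1), a subsequence of $K(\cdot,y_i)$ converges to a positive solution $u$ with $u(o)=1$.

Let $\zeta\in\widehat\Sigma\setminus\{\xi\}$ and put $r=d_o(\zeta,\xi)/3$. By Lemma 4(a), for large $i$ the set $B_{y_i}$ misses both $o$ and the ball $\{d_o(\cdot,\zeta)<2r\}$. On that ball $K(\cdot,y_i)$ is an $o$-tame solution, and it vanishes along $\widehat\Sigma$ by Corollary 6. Proposition 7 with $v=w$ gives
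$$K(p,y_i)\le C_r\,\frac{w(p)}{w(o)}\qquad\text{for }p\in X\text{ with }d_o(p,\zeta)<r.$$
This bound passes to $u$. By Corollary 6,
$$u/w\to0\quad\text{at every point of }\widehat\Sigma\setminus\{\xi\}.\tag{7}$$
In particular $u\in\mathcal K_\xi$.

*Conclusion.* It follows that $\mathcal K_\xi$ contains exactly one function $K_\xi$ with $K_\xi(o)=1$, and that $K(\cdot,y)\to K_\xi$ as $y\to\xi$. Every positive solution below $K_\xi$ belongs to $\mathcal K_\xi$, so $K_\xi$ is minimal.

Suppose $K_\xi=K_\zeta$ with $\xi\ne\zeta$. By (7), $K_\xi/w\to0$ at every point of $\widehat\Sigma$. For each $t>0$ we then have $K_\xi\le tw$ outside a compact subset of $X$, and hence everywhere by (E2). This contradicts $K_\xi(o)=1$.

Thus $\xi\mapsto K_\xi$ extends the identity of $X$ to an injective map from $\widehat H$ to the Martin compactification. The map is continuous, since it is obtained by taking limits from the dense set $X$ into a metrizable space. Its image is compact and dense, so it is onto. It is therefore a homeomorphism. ∎

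## References

[Ai] H. Aikawa, *Boundary Harnack principle and Martin boundary for a uniform domain*, J. Math. Soc. Japan 53 (2001), 119–145.

[An] A. Ancona, *Negatively curved manifolds, elliptic operators, and the Martin boundary*, Ann. of Math. 125 (1987), 495–536.

[BB] R. Bass, K. Burdzy, *A boundary Harnack principle in twisted Hölder domains*, Ann. of Math. 134 (1991), 253–276.

[BG] E. Bombieri, E. Giusti, *Harnack's inequality for elliptic differential equations on minimal surfaces*, Invent. Math. 15 (1972), 24–46.

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BHK] M. Bonk, J. Heinonen, P. Koskela, *Uniformizing Gromov hyperbolic spaces*, Astérisque 270 (2001).

[BNV] H. Berestycki, L. Nirenberg, S. R. S. Varadhan, *The principal eigenvalue and maximum principle for second-order elliptic operators in general domains*, Comm. Pure Appl. Math. 47 (1994), 47–92.

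[BS] M. Bonk, O. Schramm, *Embeddings of Gromov hyperbolic spaces*, Geom. Funct. Anal. 10 (2000), 266–306.

[CFMS] L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, *Boundary behavior of nonnegative solutions of elliptic operators in divergence form*, Indiana Univ. Math. J. 30 (1981), 621–640.

[CN] J. Cheeger, A. Naber, *Quantitative stratification and the regularity of harmonic maps and minimal currents*, Comm. Pure Appl. Math. 66 (2013), 965–990.

[DS] D. De Silva, O. Savin, *A short proof of Boundary Harnack Inequality*, arXiv:1909.00062.

[GGPY] I. Gekhtman, V. Gerasimov, L. Potyagailo, W. Yang, *Martin boundary covers Floyd boundary*, arXiv:1708.02133.

[GO] F. Gehring, B. Osgood, *Uniform domains and the quasi-hyperbolic metric*, J. Analyse Math. 36 (1979), 50–74.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Ha] T. Hara, *Boundary Harnack principle for abstract supersolutions on uniform domains*, arXiv:2611.01586.

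[Ib] Z. Ibragimov, *Hyperbolizing metric spaces*, Proc. Amer. Math. Soc. 139 (2011), 4401–4407.

[Il] T. Ilmanen, *A strong maximum principle for singular minimal hypersurfaces*, Calc. Var. Partial Differential Equations 4 (1996), 443–467.

[JK] D. Jerison, C. Kenig, *Boundary behavior of harmonic functions in non-tangentially accessible domains*, Adv. Math. 46 (1982), 80–147.

[KL] M. Kemper, J. Lohkamp, *Potential Theory on Gromov Hyperbolic Spaces*, arXiv:2203.16447.

[L1] J. Lohkamp, *Skin Structures on Minimal Hypersurfaces*, arXiv:1512.08249.

[L2] J. Lohkamp, *Hyperbolic Geometry and Potential Theory on Minimal Hypersurfaces*, arXiv:1512.08251.

[L3] J. Lohkamp, *Hyperbolic Unfoldings of Minimal Hypersurfaces*, arXiv:1805.02180.

[L4] J. Lohkamp, *Potential Theory on Minimal Hypersurfaces I: Singularities as Martin Boundaries*, arXiv:1810.03153.

[Si1] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.

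[Si2] L. Simon, *A strict maximum principle for area minimizing hypersurfaces*, J. Differential Geom. 26 (1987), 327–335.
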